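\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\NR}{\mathrm{NR}}

\begin{document}

\title[Maurer-Cartan elements and extensions of compatible Lie algebras]{A short proof of the Maurer-Cartan classification of extensions of compatible Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Liu, Sheng and Bai that nonabelian extensions of compatible Lie algebras are classified by gauge equivalence classes of Maurer-Cartan elements of a bidifferential graded Lie algebra $L$. We first observe that $L$ consists of the cochains which induce zero on the kernel and on the quotient. Hence the brackets of extensions lie in cosets of $L_1$, and their isomorphisms lie in a coset of $L_0$. Then we identify gauge transformations with isomorphisms by exponentiating three commuting operators of square zero. No bigrading and no nonabelian cocycle identities are needed.
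\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two Lie brackets on one vector space form a compatible Lie algebra when their sum also satisfies the Jacobi identity. Dually, such pairs are the linear case of Magri's bi-Hamiltonian structures (\cite{Mag}). They also give rise to integrable equations of principal chiral type (\cite{GS}).

Liu, Sheng and Bai \cite{LSB} introduced bidifferential graded Lie algebras in order to study these pairs, and they single out two theorems as main results. The first, \cite[Theorem 3.10]{LSB}, rewrites the axioms of a compatible Lie algebra as a Maurer-Cartan equation. The second, \cite[Theorem 5.9]{LSB}, classifies the extensions of a compatible Lie algebra $\g$ by a compatible Lie algebra $\h$ in terms of the Maurer-Cartan elements of a bidifferential graded Lie algebra $L$, up to gauge equivalence. We prove both. The first is immediate from the definitions, so our simplification concerns the second.

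The proof in \cite{LSB} follows Fr\'egier's treatment of a single Lie bracket (\cite{Fre}). Each bracket on $\g\oplus\h$ is split into components. The axioms of an extension become nine identities, and the notion of isomorphism becomes four more. The Maurer-Cartan equations and the gauge series are then expanded and matched with these lists, with \cite{Fre} supplying six of the nine comparisons. Recent work on Lie algebras with derivations (\cite{JX}) uses the same method.

In this paper, we show that the passage to components can be omitted altogether. Brackets of extensions, isomorphisms of extensions and elements of $L$ are all cochains on $\g\oplus\h$ that induce prescribed cochains on $\g$ and $\h$: the given brackets, the identity maps and zero, respectively. This one observation shows that $L$ is closed under its operations, that the brackets are $m_i+P_i$ with $m_i$ the direct product brackets and $P_i\in L_1$, and that the isomorphisms are $\Id+\xi$ with $\xi\in L_0$. The theorem then comes down to the two identities \eqref{eq:exp} and \eqref{eq:shift}. The only result we quote is that the Nijenhuis-Richardson bracket is a graded Lie bracket, which is already needed to state the theorem.

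The ingredients have precedents. Reading a gauge transformation as $e^{\ad_\xi}$ applied to a translated element is standard; see \cite{GM} and \cite[Section 1.1]{Fre}. Fialowski and Penkava \cite{FP} describe an extension of Lie algebras by one codifferential on the direct sum, and its equivalences by exponentials of maps from the quotient to the kernel. Jiang, Wang and Xu \cite{JWX} relate the gauge action to transport of structure, and obtain Fr\'egier's algebra by twisting the kernel of a projection. These works concern one bracket and formulate the classification through its components. Our contribution is an argument, for two brackets at once, in which that intermediate classification never appears.

Section \ref{sec:NR} contains two elementary lemmas on the Nijenhuis-Richardson bracket. In Section \ref{sec:MC}, we recall the definitions of \cite{LSB} and verify the Maurer-Cartan characterization. In Section \ref{sec:ext}, we prove the classification of extensions.

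We work over a field of characteristic $0$. It need not be algebraically closed, and vector spaces may have any dimension.

\section{Two properties of the Nijenhuis-Richardson bracket}\label{sec:NR}

In this section, we fix notation and describe how the bracket behaves under linear maps.

For a vector space $V$ and $n\geq0$, put $C^n(V,V)=\Hom(\wedge^nV,V)$ and call its elements {\bf cochains} of degree $n-1$. For $P$ of degree $p$ and $Q$ of degree $q$, set
$$
(P\circ Q)(x_1,\dots,x_{p+q+1})=\sum_{\sigma}(-1)^\sigma P\big(Q(x_{\sigma(1)},\dots,x_{\sigma(q+1)}),x_{\sigma(q+2)},\dots,x_{\sigma(p+q+1)}\big),
$$
where $\sigma$ runs over the $(q+1,p)$-unshuffles and the sum is empty if $p=-1$. By \cite{NR}, the {\bf Nijenhuis-Richardson bracket}
$$[P,Q]_\NR=P\circ Q-(-1)^{pq}Q\circ P$$
makes $C^*(V,V)=\oplus_nC^n(V,V)$ a graded Lie algebra. We write $\ad_\xi=[\xi,-]_\NR$.

Given a linear map $f:V\to W$, we say that $P\in C^n(V,V)$ is {\bf $f$-related} to $P'\in C^n(W,W)$ if
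$$fP(x_1,\dots,x_n)=P'(fx_1,\dots,fx_n),\quad\forall~x_1,\dots,x_n\in V.$$

\begin{lem}\label{lem:related}
If $P$ and $Q$ are $f$-related to $P'$ and $Q'$ respectively, then $[P,Q]_\NR$ is $f$-related to $[P',Q']_\NR$.
\end{lem}
\begin{proof}
In each summand of $P\circ Q$ we have
$$fP\big(Q(x,\dots),y,\dots\big)=P'\big(Q'(fx,\dots),fy,\dots\big),$$
and the same holds with $P$ and $Q$ exchanged.
\end{proof}

\begin{lem}\label{lem:exp}
Let $\xi:V\to V$ be linear with $\xi^2=0$. Then $\ad_\xi$ is nilpotent on $C^2(V,V)$. Moreover, $b\in C^2(V,V)$ is $(\Id+\xi)$-related to $b'$ if and only if $b'=e^{\ad_\xi}b$.
\end{lem}
\begin{proof}
On the space of all bilinear maps $b:V\times V\to V$, consider the operators
$$(Ab)(x,y)=\xi b(x,y),\qquad (Bb)(x,y)=b(\xi x,y),\qquad (Cb)(x,y)=b(x,\xi y).$$
They commute and have square zero, and $\ad_\xi$ is the restriction of $A-B-C$ to the skew-symmetric maps. So $\ad_\xi$ is nilpotent there, and
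\begin{equation}\label{eq:exp}
e^{\ad_\xi}b=e^Ae^{-B}e^{-C}b=(1+A)(1-B)(1-C)b.
\end{equation}
The map $\theta=\Id+\xi$ has inverse $\Id-\xi$. Thus \eqref{eq:exp} reads $(e^{\ad_\xi}b)(x,y)=\theta b(\theta^{-1}x,\theta^{-1}y)$, which is the claim.
\end{proof}

\section{Bidifferential graded Lie algebras and compatible Lie algebras}\label{sec:MC}

In this section, we state the definitions of \cite{LSB} in a form that treats the two brackets alike, and we deduce the Maurer-Cartan characterization. The indices $i,j$ always range over $\{1,2\}$.

\begin{defi}{\rm(\cite{GS,LSB})}
A {\bf compatible Lie algebra} is a vector space $V$ with $m_1,m_2\in C^2(V,V)$ such that, for all $i,j$ and all $x,y,z\in V$,
\begin{equation}\label{eq:compatible}
\sum_{\mathrm{cyclic}(x,y,z)}\Big(m_i(m_j(x,y),z)+m_j(m_i(x,y),z)\Big)=0.
\end{equation}
A {\bf homomorphism} $(V,m_1,m_2)\to(V',m_1',m_2')$ is a linear map $f$ such that each $m_i$ is $f$-related to $m_i'$.
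\end{defi}

For $i=j$, equation \eqref{eq:compatible} is the Jacobi identity of $m_i$. For $i\neq j$, it is the compatibility condition.

\begin{defi}{\rm(\cite{LSB})}
A {\bf bidifferential graded Lie algebra} is a graded Lie algebra $L=\oplus_kL_k$ with derivations $\partial_1,\partial_2$ of degree $1$ such that $\partial_i\partial_j+\partial_j\partial_i=0$ for all $i,j$. A {\bf Maurer-Cartan element} is a pair $P=(P_1,P_2)\in L_1\oplus L_1$ such that
\begin{equation}\label{eq:MC}
\partial_iP_j+\partial_jP_i+[P_i,P_j]=0,\quad\forall~i,j.
\end{equation}
Suppose that $L_0$ is abelian and acts on $L_1$ by nilpotent operators. Maurer-Cartan elements $P$ and $P'$ are {\bf gauge equivalent} if some $\xi\in L_0$ satisfies
\begin{equation}\label{eq:gauge}
P_i'=e^{\ad_\xi}P_i-\frac{e^{\ad_\xi}-1}{\ad_\xi}\,\partial_i\xi,\quad i=1,2.
\end{equation}
\end{defi}

The cases $i=j$ say that $\partial_i^2=0$ and $\partial_iP_i+\frac12[P_i,P_i]=0$. Hence these are exactly the notions of \cite[Definitions 3.6, 3.8 and 5.6]{LSB}.

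\begin{pro}{\rm(\cite[Theorems 3.10 and 3.12]{LSB})}\label{pro:MC}
Let $m_1,m_2\in C^2(V,V)$.
\begin{itemize}
\item[\rm(1)] $(V,m_1,m_2)$ is a compatible Lie algebra if and only if $[m_i,m_j]_\NR=0$ for all $i,j$, that is, $(m_1,m_2)$ is a Maurer-Cartan element of $C^*(V,V)$ with zero differentials.
\item[\rm(2)] In that case, the maps $\partial_i=[m_i,-]_\NR$ make $C^*(V,V)$ a bidifferential graded Lie algebra. Its Maurer-Cartan elements are the pairs $(P_1,P_2)$ for which $(V,m_1+P_1,m_2+P_2)$ is a compatible Lie algebra.
\end{itemize}
\end{pro}
\begin{proof}
The left side of \eqref{eq:compatible} is $[m_i,m_j]_\NR(x,y,z)$, which gives (1). By the graded Jacobi identity, the $\partial_i$ are derivations and $\partial_i\partial_j+\partial_j\partial_i=[[m_i,m_j]_\NR,-]_\NR=0$. The bracket is symmetric in degree $1$, so
\begin{equation}\label{eq:shift}
[m_i+P_i,m_j+P_j]_\NR=\partial_iP_j+\partial_jP_i+[P_i,P_j]_\NR.
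\end{equation}
Now (2) follows from (1).
\end{proof}

\begin{rmk}
Although we do not need it, the cochain complex of \cite[Theorem 3.13]{LSB} also follows at once. For $n\geq1$, its $n$-cochains are $n$-tuples of elements of $C^n(V,V)$, with coboundary
$$(\omega_1,\dots,\omega_n)\longmapsto(-1)^{n-1}\big(\partial_1\omega_k+\partial_2\omega_{k-1}\big)_{1\leq k\leq n+1},\qquad \omega_0=\omega_{n+1}=0.$$
If a tuple is written as the polynomial $\sum_k\omega_kt^{k-1}$, this map is $(-1)^{n-1}(\partial_1+t\partial_2)$, and $(\partial_1+t\partial_2)^2=0$. A $0$-cochain is an $x\in V$ with $\partial_1x=\partial_2x$. It is sent to $-\partial_1x$ and then to $-(\partial_1^2x,\partial_2^2x)=0$. The polynomial notation is a way of writing the graded Lie algebra of tuples of Chtioui, Das and Mabrouk \cite[Section 2.2]{CDM}.
\end{rmk}

\section{Classification of nonabelian extensions of compatible Lie algebras}\label{sec:ext}

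In this section, we prove the classification theorem. Fix compatible Lie algebras $(\g,\pi_1,\pi_2)$ and $(\h,\vartheta_1,\vartheta_2)$. The brackets of $\h$ are arbitrary, and may be zero.

\begin{defi}{\rm(\cite{LSB})}
An {\bf extension} of $\g$ by $\h$ is an exact sequence $0\to\h\to\hat\g\to\g\to0$ of homomorphisms of compatible Lie algebras. An {\bf isomorphism} of extensions is an isomorphism of the middle terms that commutes with the maps from $\h$ and the maps to $\g$.
\end{defi}

Let $E=\g\oplus\h$, with inclusion $\iota:\h\to E$ and projection $\pr:E\to\g$. The direct product brackets
$$m_i\big((x,u),(y,v)\big)=\big(\pi_i(x,y),\vartheta_i(u,v)\big)$$
make $E$ a compatible Lie algebra. Put $\partial_i=[m_i,-]_\NR$ and $L=\oplus_{k\geq0}L_k$, where
$$L_k=\{P\in C^{k+1}(E,E)\mid P\text{ takes values in }\h\text{ and vanishes on }\wedge^{k+1}\h\}.$$
This is the space $C^*_>(\g\oplus\h,\h)$ of \cite{Fre,LSB}. In particular, $L_0=\Hom(\g,\h)$.

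We say that a cochain $F$ on $E$ {\bf lies over} a pair $(F_\g,F_\h)$ of cochains on $\g$ and $\h$ if $F$ is $\pr$-related to $F_\g$ and $F_\h$ is $\iota$-related to $F$. Thus $m_i$ lies over $(\pi_i,\vartheta_i)$, the identity lies over $(\Id,\Id)$, and $L_k$ is the set of cochains of degree $k$ lying over $(0,0)$. The relation is linear in $(F,F_\g,F_\h)$, so subtraction gives
\begin{align}
b\text{ lies over }(\pi_i,\vartheta_i)&\iff b\in m_i+L_1,\label{eq:coset1}\\
\theta\text{ lies over }(\Id,\Id)&\iff\theta\in\Id+L_0.\label{eq:coset0}
\end{align}

\begin{lem}\label{lem:L}
$(L,[-,-]_\NR,\partial_1,\partial_2)$ is a bidifferential graded Lie algebra, and $\xi\eta=0$ for all $\xi,\eta\in L_0$. In particular, $L_0$ is abelian and acts on $L_1$ by nilpotent operators.
\end{lem}
\begin{proof}
For homogeneous $P,Q\in L$, Lemma \ref{lem:related} shows that $[P,Q]_\NR$ and $[m_i,P]_\NR$ lie over $(0,0)$. So $L$ inherits the structure of Proposition \ref{pro:MC}(2). We have $\xi\eta=0$ because $\eta(E)\subset\h$ and $\xi(\h)=0$. Nilpotency follows from Lemma \ref{lem:exp}.
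\end{proof}

We can now prove the main theorem.

\begin{thm}{\rm(\cite[Theorem 5.9]{LSB})}\label{thm:main}
The assignment
$$P=(P_1,P_2)\longmapsto E_P=(E,m_1+P_1,m_2+P_2)$$
induces a bijection from the gauge equivalence classes of Maurer-Cartan elements of $L$ to the isomorphism classes of extensions of $\g$ by $\h$. More precisely, the isomorphisms of extensions $E_P\to E_{P'}$ are exactly the maps $\Id+\xi$ with $\xi\in L_0$ satisfying \eqref{eq:gauge}.
\end{thm}
\begin{proof}
Exact sequences of vector spaces split. By transporting the brackets, every extension is therefore isomorphic to one of the form
$$0\longrightarrow\h\stackrel{\iota}{\longrightarrow}(E,b_1,b_2)\stackrel{\pr}{\longrightarrow}\g\longrightarrow0.$$
For arbitrary $b_1,b_2\in C^2(E,E)$, the maps $\iota$ and $\pr$ preserve both brackets if and only if each $b_i$ lies over $(\pi_i,\vartheta_i)$. By \eqref{eq:coset1}, this means that $b_i=m_i+P_i$ with $P_i\in L_1$. By Proposition \ref{pro:MC}(2), these brackets form a compatible Lie algebra if and only if $P$ is a Maurer-Cartan element. So the extensions of the displayed form are exactly the $E_P$ with $P$ a Maurer-Cartan element of $L$.

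A linear map $\theta:E\to E$ satisfies $\theta\iota=\iota$ and $\pr\,\theta=\pr$ if and only if it lies over $(\Id,\Id)$. By \eqref{eq:coset0}, this means that $\theta=\Id+\xi$ with $\xi\in L_0$. Since $\xi^2=0$, such a map is invertible. By Lemma \ref{lem:exp}, it is a homomorphism $E_P\to E_{P'}$ if and only if $m_i+P_i'=e^{\ad_\xi}(m_i+P_i)$ for both $i$, that is,
$$P_i'=e^{\ad_\xi}P_i+(e^{\ad_\xi}-1)m_i,\quad i=1,2.$$
This is \eqref{eq:gauge}, because $\ad_\xi m_i=-\partial_i\xi$. Hence $E_P$ and $E_{P'}$ are isomorphic if and only if $P$ and $P'$ are gauge equivalent.
\end{proof}

\begin{rmk}
The bijection is the one constructed in \cite{LSB}. The data $(\rho,\omega_1)$ and $(\mu,\omega_2)$ used there are the restrictions of $P_1$ and $P_2$ to $\g\otimes\h$ and $\wedge^2\g$. The brackets denoted there by $[-,-]_{(\omega_1,\rho)}$ and $\{-,-\}_{(\omega_2,\mu)}$ are $m_1+P_1$ and $m_2+P_2$.
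\end{rmk}

\begin{thebibliography}{99}

\bibitem{CDM} T. Chtioui, A. Das and S. Mabrouk, (Co)homology of compatible associative algebras, arXiv:2107.09259.

\bibitem{FP} A. Fialowski and M. Penkava, Extensions of (super) Lie algebras, arXiv:math/0611234.

\bibitem{Fre} Y. Fr\'egier, Non-abelian cohomology of extensions of Lie algebras as Deligne groupoid, \emph{J. Algebra} 398 (2014), 243--257; arXiv:1310.0959.

\bibitem{GM} W. M. Goldman and J. J. Millson, The deformation theory of representations of fundamental groups of compact K\"ahler manifolds, \emph{Publ. Math. IH\'ES} 67 (1988), 43--96.

\bibitem{GS} I. Z. Golubchik and V. V. Sokolov, Compatible Lie brackets and integrable equations of the principal chiral model type, \emph{Funct. Anal. Appl.} 36 (2002), 172--181.

\bibitem{JWX} J. Jiang, C. Wang and K. Xu, A DGLA approach to global extensions and deformations of Lie algebras, arXiv:2611.20072.

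\bibitem{JX} J. Jiang and K. Xu, Non-abelian extensions of Lie algebras with derivations, arXiv:2604.26276.

\bibitem{LSB} J. Liu, Y. Sheng and C. Bai, Maurer-Cartan characterizations and cohomologies of compatible Lie algebras, arXiv:2102.04742.

\bibitem{Mag} F. Magri, A simple model of the integrable Hamiltonian equation, \emph{J. Math. Phys.} 19 (1978), 1156--1162.

\bibitem{NR} A. Nijenhuis and R. W. Richardson, Deformations of Lie algebra structures, \emph{J. Math. Mech.} 17 (1967), 89--105.

\end{thebibliography}

\end{document}
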